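\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{A short proof of the existence of long monotone trails\\ in randomly edge-ordered random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
A trail in an edge-ordered graph is \emph{increasing} if it traverses its edges in the given order. Angel, Ferber, Sudakov and Tassion proved that for $p=\omega(\log n/n)$ a uniformly random edge ordering of $G_{n,p}$ has with high probability an increasing trail of length $(1-o(1))enp$, and that for $p=o(1)$ this trail can be taken to be a path. The constant $e$ is best possible.

We give a short and elementary proof of both results. We read the edges once, in increasing order, keep a bounded list of long trails, and follow a harmonically weighted average of their lengths. The constant $e$ comes from the inequality $x\ge e\log x$.
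\end{abstract}

\section{Introduction}

A \emph{trail} is a walk that repeats no edge, and a \emph{path} is a walk that repeats no vertex. The \emph{length} of either is its number of edges. When the edges of a graph are linearly ordered, we call a trail \emph{increasing} if each of its edges comes later in the ordering than the one before it.

In 1971 Chv\'atal and Koml\'os \cite{CK} asked how long an increasing trail, or path, must appear in every edge ordering of $K_n$. For trails, Graham and Kleitman \cite{GK} showed that the answer is $n-1$ for all $n\notin\{3,5\}$. For paths, the answer is at least $n^{1-o(1)}$ by \cite{B+} and at most $(1/2+o(1))n$ by \cite{CCS}. The study of uniformly random orderings was begun by Lavrov and Loh \cite{LL}. Confirming their conjecture, Martinsson \cite{Mart} showed that such an ordering of $K_n$ has an increasing Hamilton path whp, that is, with probability $1-o(1)$ as $n\to\infty$.

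Now order the edges of the binomial random graph $G_{n,p}$ uniformly at random. The expected number of increasing trails of length $k$ is at most
\[
  n^{k+1}\frac{p^k}{k!}\le n\left(\frac{enp}{k}\right)^k .
\]
So if $\eps>0$ is fixed and $p=\omega(\log n/n)$, then whp no increasing trail is longer than $(1+\eps)enp$. The main theorem of Angel, Ferber, Sudakov and Tassion \cite{AFST} is the matching lower bound, and our purpose is to give a simpler proof of it. They assume $p=\omega(\log n/n)$, while our argument needs only $np\to\infty$.

\begin{theorem}\label{main}
Fix $\eps>0$ and let $p=p(n)\in(0,1]$ satisfy $np\to\infty$. Then whp $G_{n,p}$, with its edges ordered uniformly at random, contains an increasing trail of length at least $(1-\eps)enp$.
\end{theorem}

\noindent
The case $p=1$, which is the complete graph, is included. With one extra rule, the same argument gives the second theorem of \cite{AFST}.

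\begin{theorem}\label{main:paths}
Fix $\eps>0$ and let $p=p(n)$ satisfy $np\to\infty$ and $p=o(1)$. Then whp $G_{n,p}$, with its edges ordered uniformly at random, contains an increasing path of length at least $(1-\eps)enp$.
\end{theorem}

The proof in \cite{AFST} cuts the ordering into many intervals and extracts from them subgraphs of large girth and large minimum degree. It finds increasing paths in the resulting trees by a truncated second moment computation, and joins these paths using reserved edges. Broutin, Kam\v{c}ev and Lugosi \cite{BKL} took another route for $p=\Theta(\log n/n)$. They embed random recursive trees, quote the theorem of Devroye \cite{D} and Pittel \cite{P} on the height of these trees, and concatenate the paths so obtained. They also showed that for $\log n/n\ll p\ll 1$ both ends of the path may be prescribed.

Our proof needs no result on trees or branching processes, no second moment and no concatenation. We expose the edges in increasing order and maintain a list of $m$ trails, where $m$ depends only on $\eps$. When the new edge extends one of them, we add the extension to the list and drop a shortest trail. If the $j$th longest trail is given weight about $1/j$, then the weighted average length grows at the required rate \emph{whatever the current lengths are}. This is Lemma~\ref{key}, which takes a few lines. The only result that we quote is Chernoff's bound.

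The algorithm has close precedents. The $k$-greedy algorithm of Lavrov and Loh \cite{LL} also scans the edges in order while keeping a bounded number of candidates, but it discards them by a different rule and does not reach the constant $e$. The lengths on our list evolve essentially as a particle system of Aldous and Pitman \cite{AP}, whose speed is known to yield the constant $e$ as $m\to\infty$ through a comparison with branching random walks; see also Mallein and Ramassamy \cite{MR}. What we add is the use of this system for increasing trails, and the one-step estimate that replaces the comparison. Bounding a speed from below by averaging against a weight is in the spirit of the variational principle of Benguria and Depassier \cite{BD} for reaction-diffusion fronts.

\section{Auxiliary results}

All logarithms are natural. We use Chernoff's bound in the following form \cite[Theorems 2.1 and 2.10]{JLR}: if $X$ is binomial or hypergeometric and $0<\eta<1$, then
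\begin{equation}\label{chernoff}
  \P\big[X\le(1-\eta)\E X\big]\le \exp(-\eta^2\,\E X/2).
\end{equation}
We also need its standard version for adapted sequences, whose proof we recall.

\begin{lemma}\label{adapted}
Let $0<\eta<1$ and $\mu>0$. Let $X_1,\dots,X_T\in[0,1]$ be adapted to a filtration $(\mathcal F_t)$, with $\E[X_t\mid\mathcal F_{t-1}]\ge\mu$ for all $t$. Then
\[
  \P\big[X_1+\dots+X_T\le(1-\eta)\mu T\big]\le\exp(-\eta^2\mu T/2).
\]
\end{lemma}

\begin{proof}
Put $c=\eta-\eta^2/2$. By convexity, $e^{-\eta x}\le 1-(1-e^{-\eta})x\le 1-cx$ on $[0,1]$. Hence $\E[e^{-\eta X_t}\mid\mathcal F_{t-1}]\le e^{-c\mu}$, and so $\E[e^{-\eta(X_1+\dots+X_T)}]\le e^{-c\mu T}$. Now apply Markov's inequality.
\end{proof}

Write $N=\binom n2$ and $d=n-1$, and let $g_1,\dots,g_N$ be a uniformly random ordering of the edges of $K_n$. Let $R_t$ be the spanning subgraph with edges $g_t,\dots,g_N$, and put $d_t=d(N-t+1)/N$. Note that $d_t\ge\eta d$ whenever $t\le(1-\eta)N$.

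\begin{lemma}\label{degrees}
Fix $0<\eta<1$. Whp the minimum degree of $R_t$ satisfies $\delta(R_t)\ge(1-\eta)d_t$ for all $t\le(1-\eta)N$.
\end{lemma}

\begin{proof}
The degree of a given vertex in $R_t$ is hypergeometric with mean $d_t\ge\eta d$. By \eqref{chernoff} and the union bound, the statement fails with probability at most $nN\exp(-\eta^3d/2)=o(1)$.
\end{proof}

The last lemma is the heart of the proof. Define the weights
\[
  w_1=1,\qquad w_j=\frac1{j-1}\quad(j\ge2).
\]

\begin{lemma}\label{key}
Let $\ell_1\ge\dots\ge\ell_m$ be a list of integers and let $q\ge0$. Choose at most one index at random, in such a way that each $i\in\{1,\dots,m\}$ is chosen with probability at least $q$. If $i$ is chosen, add the entry $\ell_i+1$ to the list and then delete a smallest entry. Let $\ell'_1\ge\dots\ge\ell'_m$ be the resulting list. Then $\ell'_j\ge\ell_j$ for all $j$, and
\[
  \sum_{j=1}^m w_j\,\P[\ell'_j>\ell_j]\ \ge\ qe\log m .
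\]
\end{lemma}

\begin{proof}
Adding an entry cannot lower the $j$th largest entry, and the deletion does not affect the $m$ largest. Thus $\ell'_j\ge\ell_j$.

Split the original list into maximal blocks of equal entries. Let these end at positions $b_1<\dots<b_r=m$, and put $b_0=0$. Consider the first position $j=b_{s-1}+1$ of the $s$th block. The $j-1$ entries before it are larger than $\ell_j$. If an index $i\le b_s$ is chosen, then the new entry $\ell_i+1$ is also larger than $\ell_j$, and therefore $\ell'_j>\ell_j$. Hence $\P[\ell'_j>\ell_j]\ge qb_s$. Keeping only these positions in the sum, we get
\[
  \sum_{j=1}^m w_j\,\P[\ell'_j>\ell_j]\ \ge\ q\left(b_1+\frac{b_2}{b_1}+\dots+\frac{b_r}{b_{r-1}}\right).
\]
The $r$ terms in parentheses have product $m$. Since $x\ge e\log x$ for every $x>0$, their sum is at least $e\log m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:trails}

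We may assume that $\eps<1$ and that $n$ is large. Put $\eta=\eps/5$ and fix an integer $m$ with $\log m\ge2/\eta$. Then
\begin{equation}\label{W}
  W:=w_1+\dots+w_m\le2+\log m\le(1+\eta)\log m .
\end{equation}

A randomly ordered $G_{n,p}$ can be generated by taking the edges $g_1,\dots,g_Z$ in this order, where $Z\sim\mathrm{Bin}(N,p)$ is independent of the ordering. By \eqref{chernoff}, whp $Z\ge T:=\lfloor(1-\eta)pN\rfloor$. It is therefore enough to find the trail among $g_1,\dots,g_T$.

We maintain a list of $m$ increasing trails with distinct last vertices, starting from $m$ trails of length zero. At step $t=1,\dots,T$ we expose $g_t$ and apply the following rule.
\begin{quote}
Suppose that $g_t$ joins the last vertex of a listed trail $P$ to a vertex $v$ which is not the last vertex of any listed trail. Then we say that $P$ is \emph{extended}. We add the trail $Pv$ to the list, keeping $P$ as well, and then delete a shortest of the $m+1$ trails, breaking ties in any fixed way. Otherwise we do nothing.
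\end{quote}
Since $g_t$ comes after all edges used so far, $Pv$ is an increasing trail. The last vertices remain distinct, and at most one trail is extended in each step. Let $\ell_1\ge\dots\ge\ell_m$ denote the current lengths of the listed trails.

Call step $t$ \emph{good} if $\delta(R_t)\ge(1-\eta)d_t$. This event is determined by $g_1,\dots,g_{t-1}$. For a good step let
\[
  X_t=\frac1W\sum_{j=1}^m w_j\,\mathbf 1\{\ell_j\text{ increases at step }t\},
\]
and for any other step let $X_t=1$. In both cases $X_t\in[0,1]$, and $X_t$ is determined by $g_1,\dots,g_t$.

\begin{claim}\label{drift}
For every $t\le T$ we have $\E[X_t\mid g_1,\dots,g_{t-1}]\ge\mu:=(1-3\eta)ed/N$.
\end{claim}

\begin{proof}
As $\mu\le2e/n\le1$, we may assume that step $t$ is good. Since $m\le\eta^2d\le\eta d_t$, each listed trail would be extended by at least
\begin{equation}\label{count}
  \delta(R_t)-m\ge(1-2\eta)d_t
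\end{equation}
of the edges of $R_t$. Given $g_1,\dots,g_{t-1}$, the edge $g_t$ is uniform among the $N-t+1$ edges of $R_t$. So each listed trail is extended with probability at least $q:=(1-2\eta)d/N$. By Lemma~\ref{key} and \eqref{W}, the conditional expectation of $X_t$ is at least $qe(\log m)/W\ge(1-\eta)qe\ge\mu$.
\end{proof}

We have $\mu T=(1-o(1))(1-3\eta)(1-\eta)enp\to\infty$ and $(1-\eta)^2(1-3\eta)>1-5\eta$. Lemma~\ref{adapted} therefore shows that whp
\begin{equation}\label{sum}
  X_1+\dots+X_T\ge(1-\eta)\mu T\ge(1-\eps)enp .
\end{equation}

Let $L$ be the final value of $\ell_1$. Each $\ell_j$ is an integer which starts at $0$, never decreases and ends at most at $L$, so it increases in at most $L$ steps. Consequently, if all steps are good, then
\begin{equation}\label{length}
  X_1+\dots+X_T\le\frac1W\sum_{j=1}^m w_jL=L .
\end{equation}
By Lemma~\ref{degrees}, whp all steps are good. Together with \eqref{sum} this gives $L\ge(1-\eps)enp$ whp, as required. \hfill $\Box$

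\paragraph{Remark.}
We may replace $K_n$ by any $n$-vertex graph with $N$ edges and minimum degree $d=\omega(\log n)$. The degrees in $R_t$ then have mean at least $d_t$, so Lemma~\ref{degrees} still holds, and the rest of the argument is unchanged. Taking $p=1$ shows that a random edge ordering of any such graph has whp an increasing trail of length at least $(1-\eps)ed$.

\section{Proof of Theorem \ref{main:paths}}

We run the argument of Section~\ref{sec:trails} with two changes. First, $P$ is extended to $Pv$ only if, in addition, $v$ does not lie on $P$. Every listed trail is then a path. Second, step $t$ is called good only if, in addition, $\ell_1<enp$ before that step. This event is still determined by $g_1,\dots,g_{t-1}$.

At a good step, at most $m+enp$ vertices are excluded as choices of $v$ for a given listed path. Since $p=o(1)$, we have $m+enp\le\eta^2d\le\eta d_t$, so \eqref{count} holds with $m+enp$ in place of $m$. Hence Claim~\ref{drift} remains true, and whp both \eqref{sum} and the conclusion of Lemma~\ref{degrees} hold. Assume that they do. If all steps are good, then \eqref{length} gives $L\ge(1-\eps)enp$. If some step is not good, then by Lemma~\ref{degrees} we had $\ell_1\ge enp$ before that step, and so $L\ge enp$. In either case the final list contains an increasing path of the required length. \hfill $\Box$

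\end{document}
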